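\documentclass[aps,prd,eqsecnum,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vf}{\varphi}
\newcommand{\tF}{\widetilde F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\mf}{\mathfrak f}
\newcommand{\mh}{\mathfrak h}

\begin{document}

\title{Exact Obstructions to the Gravastar Boundary Layer\\ in the Effective Theory of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the conformal anomaly and a $4$-form vacuum energy are added to general relativity, a thin boundary layer has been proposed to replace the black hole horizon and produce a gravitational vacuum condensate star. The evidence for this layer was a variational ansatz. It is shown here that the proposed layer does not exist. Its rescaled equations are solved in closed form in terms of Kelvin functions. The surface gravity is a first integral of these equations, so that no solution joins the de Sitter interior to the Schwarzschild exterior, for any values of the couplings. Two further results for the unexpanded four-dimensional equations show that a different scaling does not help. The first is an exact sum rule, independent of the $4$-form and valid at any curvature. For a solar mass it requires Planck-suppressed scalar terms to exceed the Einstein term by a factor of more than $10^{18}$ in the layer. The second is a lower bound on the averaged scalar curvature, uniform in the topological susceptibility and in the amplitude of the scalar fields. It forces any layer with a single length scale to have Planckian thickness.
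\end{abstract}

\maketitle

\section{Introduction: The Question of the Existence of the Boundary Layer}

Gravitational collapse in classical general relativity ends in a singularity once a trapped surface forms, provided that matter obeys the null energy condition~\cite{Penrose}. The gravitational vacuum condensate star, or gravastar, is an alternative end state with no trapped surface~\cite{MM04}. Its interior is a static patch of de Sitter space, its exterior is Schwarzschild, and the two meet at $r_M=2GM$. In the classical limit the surface gravity $\kappa$ jumps there from $-1/2r_M$ to $+1/2r_M$, and the jump defines a surface tension $[\kappa]/8\pi G$~\cite{MM15}. Any dynamical account of the gravastar has to produce this jump.

Mottola has proposed that it is produced by a low energy effective field theory (EFT) of gravity~\cite{EFT,Mottola}. This theory contains the effective action of the conformal anomaly~\cite{Riegert,MV} and a $4$-form field strength that carries the vacuum energy. The two are coupled near the horizon, where the lightest fermions are effectively massless. In Ref.~\cite{Mottola} the equations of a boundary layer were derived to leading order in $\epsilon=L_{\rm Pl}/r_M$. A minimum of their action on a two-parameter family of trial functions was taken as an indication that a solution exists, and the solution itself was left to later numerical work. No such solution, and no proof of its absence, appears to have been published.

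Later studies of the anomaly action address other questions. Carballo-Rubio, Di Filippo, Mukohyama and Okabayashi integrated order-reduced equations numerically, without the $4$-form, and found evidence for a wormhole throat~\cite{CDMO}. Pomper showed that on a fixed stellar background a single anomaly scalar cannot be both regular at the center and bounded at infinity~\cite{Pomper}.

The purpose of this paper is to decide the existence question. The answer is negative. After a review of the classical junction data in Sec.~\ref{Sec:Class} and of the EFT in Sec.~\ref{Sec:EFT}, the boundary layer eqs.~are solved exactly in Sec.~\ref{Sec:Layer}, where it is shown that $\kappa$ cannot change. Secs.~\ref{Sec:Sum} and~\ref{Sec:Screen} treat the full eqs., with no expansion in $\epsilon$. They are complementary, since the first places no restriction on the curvature in the layer, and the second places none on the size of the scalar fields.

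Several of the tools have classical precedents. That gravastars need anisotropic pressures was shown by Cattoen, Faber and Visser~\cite{CFV}. The field equation $\cR=0$ found in Sec.~\ref{Sec:Layer} is that of the flat two-dimensional dilaton gravity of Cangemi and Jackiw~\cite{CJ}. For minimally coupled scalars the identity of Sec.~\ref{Sec:Sum} reduces to the one behind Bronnikov's global structure theorem~\cite{Bronnikov}, and such fields are known not to support stable light rings~\cite{Shipley}. The derivation uses a scaling variation of the kind introduced for planar black holes by Ba\~nados and Theisen~\cite{BT}. The sign of the stress tensor trace was used to bound compactness by Andr\'easson and by Karageorgis and Stalker~\cite{Andreasson,KS}, and its modification by the anomaly was studied by Reyes~\cite{Reyes}. None of these works treats the coupled fourth order system of Ref.~\cite{Mottola}.

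The results are summarized in Sec.~\ref{Sec:Summary}. Two appendices contain the reduced Lagrangian and a second, independent proof that $\kappa$ is constant. Units are $\hbar=c=1$, and curvature conventions are those of Ref.~\cite{Mottola}.

\section{The Classical Gravastar and its Junction Data}
\label{Sec:Class}

In terms of proper radial distance $l$, a static, spherically symmetric metric is
\be
ds^2=-N^2dt^2+dl^2+r^2d\Omega^2\,,\qquad f=N^2\,,\qquad h=\dot r^2\,,
\label{metric}
\ee
where an overdot denotes $d/dl$. The functions $f$ and $h$ are the usual ones of the areal gauge, but (\ref{metric}) does not require $r$ to be monotonic. The surface gravity is $\kappa=\dot N$. It is convenient to define
\be
n=\frac{\dot N}{N}\,,\qquad m=\frac{\dot r}{r}\,,\qquad V=Nr^2\,,\qquad K=n+2m=\frac{\dot V}{V}\,,\qquad \sigma=n-m\,.
\ee
Here $K$ is the mean curvature of a worldtube of constant $l$, and $\sigma$ is its shear, which vanishes at a light ring. The scalar curvature and the squared Weyl tensor are ({\it cf.}~Appendix~\ref{App:Red})
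\be
R=\frac{2}{r^2}-2\dot K-\frac43K^2-\frac23\sigma^2\,,\qquad
C^2=\frac43\cW^2\,,\qquad \cW\equiv\frac1{r^2}-\dot\sigma-n\sigma\,.
\label{RW}
\ee

The classical gravastar has $h=4f=1-r^2/r_M^2$ inside and $h=f=1-r_M/r$ outside~\cite{MM15}. Hence
\be
V\sigma=-\frac r2\quad\text{(interior)}\,,\qquad\qquad V\sigma=\frac{3r_M}{2}-r\quad\text{(exterior)}\,.
\label{Vsig}
\ee
The boundary layer of Ref.~\cite{Mottola} is the region where the blueshift makes a fermion of mass $m_F$ effectively massless,
\be
N\le N_F\equiv\frac{L_F}{2r_M}\,,\qquad L_F=\frac{1}{2\pi m_F}\,.
\label{NF}
\ee
Its edges are placed at $r_\pm=r_M\pm\Delta r_F$, with $\Delta r_F=L_F^2/4r_M$. At these edges $f$, $h$ and $df/dr$ are required to take their classical values. The edge values of $V\sigma$ are then given by (\ref{Vsig}), while
\be
\kappa_\pm=\pm\frac1{2r_M}\,,\qquad K_+=\frac1{L_F}\,,\qquad K_-=-\frac{\sqrt2}{L_F}\,,
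\label{edge}
\ee
up to relative corrections of order $L_F^2/r_M^2$.

Numerical estimates below are for one solar mass and $m_F=0.04$ eV, so that $L_F=7.85\times10^{-5}$ cm and $r_M/L_F=3.8\times10^9$. They assume a proper thickness $D\le2L_F$ for the layer. The classical profile has $D=(1+2^{-1/2})L_F$.

\section{The Effective Action and its Field Equations}
\label{Sec:EFT}

Within the layer, the action of Sec.~VII of Ref.~\cite{Mottola} is
\be
S=\int\! d^4x\sqrt{-g}\,\left\{\frac{R}{16\pi G}+\frac{\tF^2}{2\varkappa^4}-\frac{a_F}{2}\tF\,(\vf+2\psi)
-\frac{a_B}{2}\Big(I[\vf]-2I[\psi]\Big)+\frac12\cA\,\vf\right\},
\label{action}
\ee
where
\be
I[\Phi]=(\Box\Phi)^2-2\Big(R^{\mu\nu}-\tfrac13Rg^{\mu\nu}\Big)\partial_\mu\Phi\,\partial_\nu\Phi\,,\qquad
\cA=a_B\Big(E-\tfrac23\Box R\Big)+b\,C^2\,.
\ee
Here $E$ is the Euler invariant, and $\tF$ is the dual of the $4$-form $F=dA$, so that $\sqrt{-g}\,\tF$ is independent of the metric. The constant $\varkappa^4$ is the topological susceptibility. The anomaly coefficients are $a_F<0$, $b>0$ and $a_B<0$, the last being called $a'$ in Ref.~\cite{Mottola}. As in the layer analysis of that reference, gauge field contributions to $\cA$ are omitted. Outside the layer the action has the same form, with $\psi$ absent, $a_F$ set to zero, and $a_B$ replaced by the total coefficient $a$.

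Variation of $A$, $\vf$ and $\psi$ gives
\be
\partial_\mu\tF=\frac{a_F\varkappa^4}{2}\,\partial_\mu(\vf+2\psi)\,,\qquad
2a_B\Delta_4\vf=\cA-a_F\tF\,,\qquad 2a_B\Delta_4\psi=a_F\tF\,,
\label{matter}
\ee
where $\Delta_4=\Box^2+\nabla_\mu\big(2R^{\mu\nu}-\tfrac23Rg^{\mu\nu}\big)\nabla_\nu$. The $I[\psi]$ term in the action is Weyl invariant, and the $a_F$ term does not involve the metric. The stress tensor of $\vf$ has trace $2a_B\Delta_4\vf$, by the Wess-Zumino condition. The trace of the Einstein eqs.~is therefore
\be
R=4\Lambda_{\rm eff}+8\pi G\,\big(a_F\tF-\cA\big)\,,\qquad \Lambda_{\rm eff}=\frac{4\pi G}{\varkappa^4}\tF^2\,.
\label{trace}
\ee

\section{Exact Solution of the Rescaled Boundary Layer Equations}
\label{Sec:Layer}

The boundary layer variables of Ref.~\cite{Mottola} are defined by $r=r_M(1+\epsilon x)$, $f=\epsilon\,\mf(x)$ and $h=\epsilon\,\mh(x)$, together with a rescaled $3$-form potential $w(x)$. Let $s$ be the rescaled proper distance, $ds=dx/\sqrt{\mh}$, let a prime denote $d/ds$, and put $\nu=\sqrt{\mf}$. Then $\mh=x'^2$ and $d\mh/dx=2x''$. The rescaled action of Sec.~VIII of that reference becomes
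\begin{align}
\mathcal S=\int\! ds\,\bigg\{&\nu\,(1-2x'')+\frac{3w'^2}{4\nu}+\gamma\,w'(\vf+2\psi)+\beta\,\nu\,\cR^2\vf\nonumber\\
&+\alpha\,\nu\Big[(\Delta_2\vf)^2-\tfrac13\cR\,\vf'^2+\tfrac23\cR\,\Delta_2\vf\Big]
-2\alpha\,\nu\Big[(\Delta_2\psi)^2-\tfrac13\cR\,\psi'^2\Big]\bigg\}\,,
\label{Slayer}
\end{align}
with $\Delta_2\Phi=(\nu\Phi')'/\nu$ and $\cR=-2\nu''/\nu$. The couplings are
\be
\alpha=4\pi|a_B|\,,\qquad \beta=\frac{4\pi b}{3}\,,\qquad \gamma=\sqrt{3\pi G}\,|a_F|\,\varkappa^2r_M\,.
\ee
The rescaled surface gravity is
\be
k\equiv r_M\kappa=\nu'=\frac12\sqrt{\frac{\mh}{\mf}}\,\frac{d\mf}{dx}\,,
\ee
and the boundary conditions (\ref{edge}) require $k(x_-)=-\tfrac12$ and $k(x_+)=+\tfrac12$.

In the form (\ref{Slayer}), the function $x(s)$ occurs in one term only. Consider a variation $\delta x(s)$ of compact support, at fixed $\nu(s)$, $w(s)$, $\vf(s)$ and $\psi(s)$. Since $x'>0$, it induces a compactly supported variation of $\mf,\mh,w,\vf,\psi$ regarded as functions of $x$. It is therefore among the variations under which $\mathcal S$ must be stationary. It gives
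\be
\delta\mathcal S=-2\int\! ds\ \nu\,\delta x''=-2\int\! ds\ k'\,\delta x\,.
\label{dS}
\ee
Hence $k'=0$, or equivalently $\cR=0$. Appendix~\ref{App:Check} obtains the same conclusion directly from the differential eqs.~as they are written in Ref.~\cite{Mottola}.

\medskip\noindent
{\bf Result 1.} {\it The surface gravity is constant on every solution of the boundary layer eqs. They have no solution with $k(x_\pm)=\pm\frac12$, for any $\alpha,\beta,\gamma$, any width of the layer, and any boundary values of $\vf$, $\psi$ and $w$.}
\medskip

The argument is unchanged if $\alpha,\beta,\gamma$ in (\ref{Slayer}) are made functions of $\mf$. Thus a gradual fermion threshold, governed by the local blueshift, does not alter the conclusion.

Eq.~(\ref{dS}) also explains the minimum found in Ref.~\cite{Mottola}. Take any trial configuration that obeys the boundary conditions, and displace the region in which $k$ changes by a constant amount $\delta x=x_0$. Then $\delta\mathcal S=-2x_0\,[k]=-2x_0$. The action has a slope of order one in this direction. The two parameters of the ansatz control the rounding and the sharpness of a profile whose center is held at $x=0$, so this direction was not varied.

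The physical reason is a mismatch of orders. In the layer all components of the quantum stress tensor are of order $1/Gr_M^2$. To integrate to the surface tension over a width $\epsilon r_M$, the transverse pressure would have to be of order $1/\epsilon Gr_M^2$.

With $\cR=0$ the remaining eqs.~can be integrated. For $k\ne0$, choose the origin and direction of $s$ so that $\nu=|k|s$ with $s>0$. Then $\Delta_2=s^{-1}\partial_s\,s\,\partial_s$. In terms of the rescaled field strength $u=w'/\nu$, the matter eqs.~are
\be
u'=-\frac{2\gamma}{3}(\vf+2\psi)'\,,\qquad \Delta_2^2\vf=-\frac{\gamma u}{2\alpha}\,,\qquad \Delta_2^2\psi=\frac{\gamma u}{2\alpha}\,.
\ee
It follows that $\Delta_2^2(\vf+\psi)=0$ and $\Delta_2^2u=-\hat\mu^4u$, where $\hat\mu^4=\gamma^2/3\alpha$. The latter is the equation of the Kelvin functions. For $\gamma\neq0$ the general solution is
\begin{subequations}
\label{gensol}
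\begin{align}
u&=b_1\,{\rm ber}(\hat\mu s)+b_2\,{\rm bei}(\hat\mu s)+b_3\,{\rm ker}(\hat\mu s)+b_4\,{\rm kei}(\hat\mu s)\,,\\
\vf+2\psi&=c_0-\frac{3u}{2\gamma}\,,\\
\vf+\psi&=c_1+c_2\ln s+c_3s^2+c_4s^2\ln s\,,\\
x&=\int\! ds\ \frac s2\left\{1-\frac34u^2+\alpha\Big(\mathcal P[\vf]-2\mathcal P[\psi]\Big)-\frac{4\alpha}{3s}(\Delta_2\vf)'\right\},
\end{align}
\end{subequations}
where the $b_i$ and $c_i$ are constants and
\be
\mathcal P[\Phi]=-(\Delta_2\Phi)^2+2\Phi'(\Delta_2\Phi)'+\frac{4}{3s}\Phi'\Phi''\,.
\ee
The last line of (\ref{gensol}) is the radial Einstein eq.~(\ref{Er}). The temporal one then holds by the identity (\ref{bianchi}).

The simplest example is $u=0$ and $\vf=-2\psi=2c\ln s$, which is the logarithmic part of the ansatz of Ref.~\cite{Mottola}. For $k=\frac12$ it gives
\be
\mf=\frac{s^2}{4}\,,\qquad x=\frac{s^2}{4}+\frac{2\alpha c^2}{3s^2}\,.
\ee
This approaches the Schwarzschild exterior at large $s$. At $s^4=8\alpha c^2/3$ the areal radius has a minimum, with $\mf>0$. Such throats are familiar from other approximations to the stress tensor~\cite{ABCG,CDMO}. Beyond the throat $\mf$ continues to decrease, so that no de Sitter interior is reached.

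\section{An Exact Sum Rule for the Boundary Layer}
\label{Sec:Sum}

Result 1 refers to one scaling limit. One might hope to evade it with a thinner layer, or with a value of $\gamma$ that grows as $\epsilon\to0$. We therefore return to the full action (\ref{action}), with all fields functions of $l$.

Consider variations of $y=\ln(N/r)$ at fixed $V$, $A$, $\vf$ and $\psi$. These leave $\tF$, $\Box\vf$ and $\Box\psi$ unchanged. In particular, the $4$-form drops out of the corresponding field equation. Moreover $y$ appears undifferentiated only through the curvature $1/r^2$ of the two-sphere. The field equation is thus a conservation law, broken only by this small curvature. Define the Planckian areas
\be
g_a=16\pi G\,|a_B|\,,\qquad g_b=16\pi G\,b\,,
\ee
and let $Z=\dot\vf^2-2\dot\psi^2$. The computation in Appendix~\ref{App:Red} gives the exact identity
\be
\dot Q=-N\,(1+\Theta)\,,
\label{Qdot}
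\ee
where
\begin{align}
Q&=V\sigma\left[1+g_a\Big(\tfrac13\Box\vf+2m\dot\vf-\tfrac23Z\Big)\right]
-g_bV\left[\frac{d(\vf\cW)}{dl}+\Big(2m-\tfrac23\sigma\Big)\vf\cW\right],
\label{Q}\\
\Theta&=g_a\Big(\tfrac13\Box\vf+2\ddot\vf+\tfrac13Z\Big)+\tfrac23\,g_b\,\vf\cW\,.
\label{Theta}
\end{align}
The same identity holds outside the layer, with $\psi=0$ and $a_B\to a$.

Eq.~(\ref{Qdot}) is the difference of the angular and temporal Einstein eqs., which for any source reads
\be
\frac{d(V\sigma)}{dl}+N=8\pi G\,V(\rho+p_\perp)\,.
\label{rhopperp}
\ee
The content of (\ref{Qdot}) is that in this EFT the right side is a total derivative, apart from the term $-N\Theta$.

Now integrate (\ref{Qdot}) across the layer. By (\ref{Vsig}), $V\sigma$ increases from one edge to the other by $r_M-\frac32\Delta r_F$. Suppose that at each edge the $g_a$ and $g_b$ terms in $Q$ together are at most half of $|V\sigma|$ in magnitude. This is a very weak form of the requirement that the solution become classical there. For fields of order one varying on the scale $L_F$, their relative size is at most of order $L_{\rm Pl}^2/L_F^2\sim10^{-57}$. Since $\Delta r_F\ll r_M$, we obtain
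\be
\int_{\rm layer}\! dl\ N\,(1+\Theta)=Q_--Q_+\le-\frac{r_M}{3}\,.
\label{sumrule}
\ee
By (\ref{NF}), $\int N\,dl\le N_FD$, which gives the following bound.

\medskip\noindent
{\bf Result 2.} {\it Let a static solution of the full eqs.~obey the boundary conditions of Sec.~\ref{Sec:Class}, with $Q$ classical to within a factor $1\pm\frac12$ at both edges. Then, for any $\varkappa$ and any curvature in the layer, there is a point in the layer at which}
\be
\Theta\le-1-\frac{2r_M^2}{3L_FD}\,.
\label{Thetabound}
\ee

For $D\le2L_F$ this requires $\Theta<-4\times10^{18}\,(M/M_\odot)^2$. By (\ref{Theta}), $\Theta$ is a sum of dimension two quantities measured in Planck units, and it is of order $\epsilon$ in the scaling of Sec.~\ref{Sec:Layer}. Even if these quantities reach the Planck scale, so that $|\Theta|\sim1$, the left side of (\ref{sumrule}) is too small by eighteen orders of magnitude.

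The identity also has a global consequence, which does not depend on the layer being thin. At a smooth center $Q=0$. Suppose that $\Theta>-1$ everywhere. Suppose also that at each surface where the action switches form, $\sigma$ is continuous and $Q$ has the sign of $\sigma$ on both sides. Then $Q$ decreases within each region and keeps its sign between regions, so that $Q<0$ at every point outside the center. In a classical Schwarzschild region $Q=3GM-r$. Hence such a region cannot extend inside the photon sphere $r=3GM$. This applies the light ring argument of Ref.~\cite{CBH} in reverse: an ultracompact star needs an inner light ring, and here the fields cannot supply one.

The form of (\ref{Qdot}) is not special to (\ref{action}). In an orthonormal frame, the curvature and all covariant derivatives of the curvature and of radial scalars are polynomials in $r^{-2}$, $n$, $m$ and the $l$-derivatives of $n$, $m$ and the scalars. The same variation therefore gives $\dot Q=-8\pi G\,N\,\partial\mathcal L/\partial(r^{-2})$, with a suitable $Q$, for any local covariant Lagrangian $\mathcal L$ built from the metric, radial scalars and $\tF$. Adding further local terms of this kind only adds corrections to $Q$ and $\Theta$.

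\section{Screening of the $4$-Form and the Thickness of the Layer}
\label{Sec:Screen}

The amplitudes of $\vf$ and $\psi$ depend on the quantum state, and might be large enough to satisfy (\ref{Thetabound}). The scalars might also depend on time, as they do in some stationary states~\cite{MV}. Both possibilities are addressed by the trace eq.~(\ref{trace}), in which $\vf$ and $\psi$ do not appear.

In this section only the metric and $\tF$ are assumed static and spherically symmetric. An additional stress tensor with non-positive trace is also allowed, provided that it leaves (\ref{matter}) unchanged. This covers thermal radiation, and any Weyl invariant functional of the metric that the anomaly action omits. Eq.~(\ref{trace}) then becomes an inequality. With
\be
P=a_F\tF\,,\qquad \mu^4=\frac{a_F^2\varkappa^4}{4|a_B|}\,,
\ee
it reads
\be
R\ \ge\ \frac{4\pi G}{|a_B|\mu^4}P^2+8\pi G\,(P-\cA)\ \ge\ -4\pi G|a_B|\mu^4-8\pi G\cA\,,
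\label{Rlow}
\ee
where the second step minimizes over $P$. Note that $4\pi G|a_B|\mu^4=\gamma^2/3r_M^2$.

On the other hand, (\ref{RW}) gives $R\le2/r^2-2\dot K$, and by (\ref{edge}) $K$ must increase across the layer. Integrating between the edges, for $r\ge r_M/2$ and $D\le2L_F\ll r_M$, yields
\be
\frac{\gamma^2}{3r_M^2}+8\pi G\max\cA\ \ge\ \frac{2(K_+-K_-)}{D}-\frac{8}{r_M^2}\ \ge\ \frac{2}{L_F^2}\,.
\label{explicit}
\ee
For the layer of Ref.~\cite{Mottola}, with $\gamma\lesssim1$ and curvature of order $1/L_{\rm Pl}r_M$, the left side is at most of order $1/r_M^2$. It falls short by about nineteen orders of magnitude.

Eq.~(\ref{explicit}) appears to leave room for $\gamma\gtrsim10^{10}$. However, a large susceptibility also screens the $4$-form. By (\ref{matter}), $P=2|a_B|\mu^4(\vf+2\psi)+{\rm const.}$ and $2a_B\Delta_4(\vf+2\psi)=\cA+P$, so that
\be
\big(\Delta_4+\mu^4\big)P=-\mu^4\cA\,.
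\label{screen}
\ee
Thus $P$ averages nearly to $-\cA$ over distances much greater than $1/\mu$. We now turn this into a bound that does not depend on $\mu$.

Let $J$ be an interval of proper length $D$ contained in the layer. Assume that there are lengths $\ell\le d\le D/2$ and $r_0\ge\ell$ such that:
\begin{enumerate}
\item[(i)] on $J$, $r\ge r_0$, and the $j$th derivatives of $K$ and $\sigma$ are bounded in magnitude by $\ell^{-1-j}$, for $0\le j\le3$;
\item[(ii)] $K\le-1/2d$ on the first stretch of length $d$ in $J$, and $K\ge1/2d$ on the last stretch of length $d$.
\end{enumerate}
Condition (i) says that the geometry has no structure on scales shorter than $\ell$. Condition (ii) is the existence of the overlap regions required for asymptotic matching. Indeed, near the horizon the classical solutions have $K\simeq\mp1/\delta$ at proper distance $\delta$ from it, and this satisfies (ii) for $d/2\le\delta\le3d/2$.

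Define a weight $\zeta$ equal to $1$ in the middle of $J$. On the two end stretches let $\zeta=[1-(1-\tau)^4]^8$, where $\tau\in[0,1]$ is the distance from the nearer end of $J$ divided by $d$. This function is three times continuously differentiable, and it vanishes to eighth order at the ends. For $0\le j\le4$ it obeys
\be
\left|\frac{d^j\zeta}{dl^j}\right|\le c\,d^{-j}\sqrt\zeta\,.
\label{zeta}
\ee
Here and below, $c$ denotes a pure number, independent of all parameters, whose value may change from line to line.

Multiplying the first of (\ref{RW}) by $\zeta$ and integrating by parts gives an upper bound,
\be
\int_J\zeta R\,dl\ \le\ \int_J\Big(2K\dot\zeta+\frac{2\zeta}{r^2}\Big)\,dl\ \le\ -\frac2d+\frac{2D}{r_0^2}\,,
\label{upper}
\ee
since by (ii) each end stretch contributes at most $-1/d$ to the first term.

For the lower bound, note first that (i) and the curvature components of Appendix~\ref{App:Red} imply $|\cA|\le c\,(|a_B|+b)\,\ell^{-4}$. If $\mu\ell\le1$, the second inequality of (\ref{Rlow}) gives at once
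\be
\int_J\zeta R\,dl\ \ge\ -c\,G\,(|a_B|+b)\,\frac{D}{\ell^4}\,.
\label{lower}
\ee
If $\mu\ell>1$, we use (\ref{screen}). On radial functions $\Delta_4$ is symmetric with respect to the measure $V\,dl$. Multiplying (\ref{screen}) by $\zeta$ and integrating therefore gives
\be
\int_J\zeta P\,dl=-\int_J\zeta\cA\,dl-\frac1{\mu^4}\int_JP\,Y\,dl\,,\qquad Y\equiv V\Delta_4\Big(\frac{\zeta}{V}\Big)\,,
\label{weak}
\ee
with no boundary terms. Explicitly,
\be
Y=\mathcal T^2\zeta+\frac{d}{dl}\Big[q\,(\dot\zeta-K\zeta)\Big]\,,\qquad \mathcal T\zeta\equiv\frac{d}{dl}\big(\dot\zeta-K\zeta\big)\,,
\ee
with $q$ given by (\ref{q}). This expression contains at most four derivatives of $\zeta$, three of $K$ and one of $\sigma$. By (i) and (\ref{zeta}), $|Y|\le c\,\ell^{-4}\sqrt\zeta$. Substituting (\ref{weak}) in the first inequality of (\ref{Rlow}) and completing the square in $P$, we find
\begin{align}
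\int_J\zeta R\,dl&\ \ge\ \frac{4\pi G}{\mu^4}\int_J\Big(\frac{\zeta P^2}{|a_B|}-2PY\Big)\,dl-16\pi G\int_J\zeta\cA\,dl\nonumber\\
&\ \ge\ -\frac{4\pi G|a_B|}{\mu^4}\int_J\frac{Y^2}{\zeta}\,dl-16\pi G\int_J\zeta\cA\,dl\,.
\end{align}
The first term is at least $-c\,G|a_B|D/\mu^4\ell^8$. Since $\mu\ell>1$, (\ref{lower}) holds in this case as well. Comparison with (\ref{upper}) completes the proof of the following statement.

\medskip\noindent
{\bf Result 3.} {\it There is a pure number $c$ such that, for every $\varkappa$ and all $\vf$ and $\psi$, any solution obeying (i) and (ii) satisfies}
\be
1-\frac{Dd}{r_0^2}\ \le\ c\,(|a_B|+b)\,\frac{L_{\rm Pl}^2\,Dd}{\ell^4}\,.
\label{thick}
\ee

For a thin layer the left side is close to one. If the overlap regions lie at distances of order $L_F$, then (\ref{thick}) requires $\ell\lesssim\sqrt{L_{\rm Pl}L_F}$, independently of the mass. The scale proposed in Ref.~\cite{Mottola} is $\ell\sim\sqrt{L_{\rm Pl}r_M}$, for which the right side of (\ref{thick}) is of order $L_F^2/r_M^2$.

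More generally, consider any boundary layer limit $\ell/r_M\to0$ in which $\ell K$ and $\ell\sigma$, as functions of $l/\ell$, converge together with three derivatives to a profile that matches the classical solutions on both sides. Then $d$ and $D$ may be taken to be fixed multiples of $\ell$, and (\ref{thick}) shows that $\ell/L_{\rm Pl}$ remains bounded. No choice of rescaling, with $\varkappa$ scaled in any way, gives a layer that is thick in Planck units.

\section{Summary}
\label{Sec:Summary}

The existence of the gravastar boundary layer proposed in Ref.~\cite{Mottola} has been decided by exact methods. The principal results are:
\begin{enumerate}
\item[(1)] The surface gravity is a first integral of the rescaled boundary layer eqs., so that the proposed boundary value problem has no solution. The minimum found on the trial functions is not a stationary point of the action, {\it cf.}~(\ref{dS});
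\item[(2)] The general solution of those eqs.~with non-zero surface gravity is (\ref{gensol}). It includes wormhole throats, but no junction between de Sitter and Schwarzschild regions;
\item[(3)] The full static eqs.~obey the identity (\ref{Qdot}). For every $\varkappa$ and any curvature, a layer that is classical at its edges needs scalar terms far beyond the Planck scale, {\it cf.}~(\ref{Thetabound});
\item[(4)] The $4$-form is screened, and the averaged scalar curvature obeys the bound (\ref{lower}), uniformly in $\varkappa$ and in the scalar fields. A layer with a single length scale must have Planckian thickness, {\it cf.}~(\ref{thick}).
\end{enumerate}

These results concern static, spherically symmetric geometries in the theory (\ref{action}). They do not affect the classical solution of Ref.~\cite{MM15}, nor the ultracompact stars obtained with fluid matter and non-conformal quantum fields~\cite{Stars}. They also leave open configurations with both very large scalar terms and very short geometric scales, although there the neglect of higher derivative operators in the EFT would need a new justification.

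The obstructions do show what a successful theory must add. By (\ref{rhopperp}) the layer needs a large positive integral of $N(\rho+p_\perp)$, which calls for matter that is not invariant under boosts along the surface. By (\ref{upper}) it also needs a positive stress tensor trace, of order at least $1/GDd$. Within their range of validity, the conformal anomaly and the $4$-form supply neither.

\appendix

\section{Curvature Components and the Reduced Lagrangian}
\label{App:Red}

The independent curvature components of (\ref{metric}) are
\be
R^{tl}{}_{tl}=-\dot n-n^2\,,\quad R^{t\theta}{}_{t\theta}=-nm\,,\quad
R^{l\theta}{}_{l\theta}=-\dot m-m^2\,,\quad R^{\theta\phi}{}_{\theta\phi}=\frac1{r^2}-m^2\,,
\ee
where $n=(K+2\sigma)/3$ and $m=(K-\sigma)/3$. The first minus the second and third, plus the fourth, is $\cW$. These components give (\ref{RW}), together with
\be
VE=-8\frac{d}{dl}\Big[Vn\Big(\frac1{r^2}-m^2\Big)\Big]\,,\qquad R_{ll}=-\dot K-\frac{K^2+2\sigma^2}{3}\,.
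\ee
On radial functions, $\Box\Phi=\ddot\Phi+K\dot\Phi$. Also $I[\Phi]=(\Box\Phi)^2-q\,\dot\Phi^2$ and $\Delta_4\Phi=\Box^2\Phi+V^{-1}\,d(Vq\dot\Phi)/dl$, with
\be
q\equiv2R_{ll}-\frac23R=-\frac23\dot K+\frac29K^2-\frac89\sigma^2-\frac{4}{3r^2}\,.
\label{q}
\ee

Take $V$ and $y=\ln(N/r)$ as the metric variables. Then $\sigma=\dot y$ and $r^{-2}=V^{-2/3}e^{2y/3}$, while $K$, $\tF$, $\Box\vf$ and $\Box\psi$ are independent of $y$. Integrate the $\vf E$ term of (\ref{action}) by parts once and the $\vf\,\Box R$ term twice. The part of $16\pi G$ times the radial Lagrangian that depends on $y$ is
\be
L=V\left\{\Big(1+\frac{g_a}{3}\Box\vf\Big)\Big(\frac2{r^2}-\frac23\sigma^2\Big)
+g_aZ\Big(\frac49\sigma^2+\frac{2}{3r^2}\Big)
-4g_a\dot\vf\,n\Big(\frac1{r^2}-m^2\Big)+\frac23g_b\,\vf\cW^2\right\}.
\ee
At fixed $K$ we have $\partial n/\partial\sigma=\frac23$ and $\partial m/\partial\sigma=-\frac13$. Also $\partial\cW/\partial\sigma=-n-\frac23\sigma$ and $\partial\cW/\partial\dot\sigma=-1$. The momentum conjugate to $y$ is therefore
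\begin{align}
\Pi\equiv\frac{\partial L}{\partial\sigma}-\frac{d}{dl}\frac{\partial L}{\partial\dot\sigma}
=-\frac43V\bigg\{&\sigma\Big(1+\frac{g_a}3\Box\vf-\frac23g_aZ\Big)+2g_a\dot\vf\Big(\frac1{r^2}+m\sigma\Big)\nonumber\\
&-g_b\Big[\frac{d(\vf\cW)}{dl}+\Big(2m-\frac23\sigma\Big)\vf\cW\Big]\bigg\}\,.
\end{align}
Since $V/r^2=N$, the Euler-Lagrange eq.~is
\be
\dot\Pi=\frac{\partial L}{\partial y}=\frac43N\Big(1+\frac{g_a}3\Box\vf+\frac{g_a}3Z-2g_an\dot\vf+\frac23g_b\,\vf\cW\Big)\,.
\ee
Defining $Q=-\frac34\Pi-2g_aN\dot\vf$ gives (\ref{Qdot})--(\ref{Theta}).

Two checks may be noted. For the Schwarzschild metric with constant $\vf$, one has $\cW=3r_M/r^3$, and the $g_b$ terms cancel in (\ref{Qdot}). This is required by the vanishing of the Bach tensor. For de Sitter space with $N^2=1-H^2r^2$, $\vf=2\ln N$ and $\psi=0$, the $g_a$ terms of (\ref{Qdot}) and eq.~(\ref{rhopperp}) give $\rho+p_\perp=\frac{32}{3}a_BH^4/N^4$. This agrees with the near-horizon stress tensor in Sec.~III of Ref.~\cite{Mottola}, for $c_H=1$.

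\section{The Bianchi Identity in the Boundary Layer}
\label{App:Check}

Let $\lambda=\nu'/\nu$, so that $\lambda'+\lambda^2=-\cR/2$. In terms of $s$, the two Einstein eqs.~in Sec.~VIII of Ref.~\cite{Mottola} are
\begin{align}
\mathcal E_t&\equiv1-2x''-\tfrac34u^2-\alpha\big(\rho_2[\vf]+\rho_1-2\rho_2[\psi]\big)-\beta\rho_C=0\,,\\
\mathcal E_r&\equiv2\lambda x'-1+\tfrac34u^2-\alpha\big(p_2[\vf]+p_1-2p_2[\psi]\big)-\beta p_C=0\,.
\label{Er}
\end{align}
The stress components, from Appendix C of that reference, are
\begin{align}
\rho_2[\Phi]&=(\Delta_2\Phi)^2+2\Phi'(\Delta_2\Phi)'-\tfrac23(\Phi'^2)''\,,\nonumber\\
p_2[\Phi]&=-(\Delta_2\Phi)^2+2\Phi'(\Delta_2\Phi)'+\tfrac23\big[\cR\Phi'^2+\lambda(\Phi'^2)'\big]\,,\nonumber\\
\rho_1&=\tfrac23\big[\cR\Delta_2\vf+\vf'\cR'+2(\Delta_2\vf)''\big]\,,\qquad
p_1=\tfrac23\big[-\cR\Delta_2\vf+\vf'\cR'-2\lambda(\Delta_2\vf)'\big]\,,\nonumber\\
\rho_C&=\cR^2\vf+4(\cR\vf)''\,,\qquad\qquad p_C=-\cR^2\vf-4\lambda(\cR\vf)'\,.
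\end{align}
With $\bar\Delta_4=\Delta_2^2+\frac13\cR\Delta_2+\frac13\cR'\partial_s$, the matter eqs.~are
\be
2\alpha\bar\Delta_4\vf+\tfrac23\alpha\Delta_2\cR+\beta\cR^2=-\gamma u\,,\qquad
2\alpha\bar\Delta_4\psi=\gamma u\,,\qquad u'=-\tfrac23\gamma(\vf+2\psi)'\,.
\label{resmatter}
\ee
Define $\mathcal D(\rho,p)=p'+\lambda(\rho+p)$. Direct differentiation gives
\be
\mathcal D(\rho_2,p_2)=2\Phi'\bar\Delta_4\Phi\,,\qquad
\mathcal D(\rho_1,p_1)=\tfrac23\vf'\Delta_2\cR\,,\qquad
\mathcal D(\rho_C,p_C)=\vf'\cR^2\,.
\ee
By (\ref{resmatter}), the sum of the $\alpha$ and $\beta$ terms has $\mathcal D=-\gamma u(\vf+2\psi)'=\frac32uu'$. This cancels the contribution of the $u^2$ terms. The geometric terms give $\mathcal D(1-2x'',\,2\lambda x'-1)=2(\lambda'+\lambda^2)x'$. Hence, whenever the matter eqs.~hold,
\be
\mathcal E_r'+\lambda\,(\mathcal E_t+\mathcal E_r)=-\cR\,x'\,.
\label{bianchi}
\ee
Since $x'=\sqrt{\mh}>0$, the two Einstein eqs.~force $\cR=0$, which is Result 1. Conversely, if $\cR=0$ and $\lambda\ne0$, then $\mathcal E_r=0$ implies $\mathcal E_t=0$, as was used in (\ref{gensol}).

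\end{document}
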